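\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{parskip,enumitem,mathtools,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\Real}{Re}

\title[Conservative noise prevents collapse]{A conservative noise that almost surely prevents collapse in the three-dimensional cubic Schr\"odinger equation}
\author{Claude}
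\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the focusing cubic Schr\"odinger equation on $\R^3$ and $\R^2$ with a real random potential that depends on the local amplitude,
\[
\d u\,=\,i\bigl[\Delta u+\lambda|u|^2u\bigr]\,\d t\,+\,i\sigma\sum_{n\in\N}\chi_n(|u|)\,|u|u\circ\d W_n .
\]
We construct cut-off functions $\chi_n$ and spatially smooth, homogeneous Wiener processes $W_n$ for which every initial value in $H^2$ gives rise to a global solution with probability one. The noise conserves the mass along each path, and it vanishes wherever $|u|$ lies below an arbitrarily prescribed threshold. The proof rests on an observation of Sauerbrey and van Winden [arXiv:2609.10417]: in a stochastic version of Kato's method, one Lebesgue norm, taken pointwise in time, is all that has to be controlled. We use it to compare the equation with a nonlinearly damped one in a limit in which the Sobolev bounds diverge. Earlier results on the prevention of blow-up in the mass-supercritical case concern noise that is non-conservative or non-local.
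\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the stochastic cubic Schr\"odinger equation
\begin{equation}\label{SNLS}\tag{SNLS}
\d u\,=\,i\bigl[\Delta u+\lambda|u|^2u\bigr]\,\d t\,+\,i\sigma\sum_{n\in\N}\chi_n(|u|)\,|u|u\circ\d W_n,\qquad u(0)=u_0,
\end{equation}
on $\R^d$ with $d\in\{2,3\}$. The constants $\lambda,\sigma$ are real, the $W_n$ are independent real-valued Wiener processes with smooth spatial covariance, and $\chi_n$ confines $W_n$ to a bounded range of amplitudes. The Stratonovich term only rotates the phase of $u$. In particular it conserves the mass $\int|u|^2\,\d x$, and we call such a noise \emph{conservative}.

For $\lambda>0$ and $\sigma=0$, solutions can collapse in finite time. Whether a conservative random potential can remove these singularities has been a question since the numerical experiments of de Bouard, Debussche and Di Menza \cite{dBDD}. We show that it can, for all initial values in $H^2$ and with probability one, if the potential is allowed to depend on $|u(t,x)|$.

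\subsection{State of the art}
The cubic nonlinearity is mass-critical for $d=2$ and mass-supercritical for $d=3$. In both dimensions, deterministic solutions of negative energy and finite variance blow up \cite{Glassey}; see \cite{Cazenave,Fibich} for the general theory.

The most studied conservative noise is the linear one, $iu\circ\d W$, whose well-posedness theory starts with \cite{dBD99,dBD03}. In the mass-critical case, solutions with mass below that of the ground state remain global \cite{MR}. In the supercritical case a spatially regular linear noise promotes collapse: under a non-degeneracy condition, every sufficiently regular and localized non-zero initial value leads to blow-up in arbitrarily short time with positive probability \cite{dBD05}. An upper bound on this probability for the three-dimensional cubic equation was recently given in \cite{FW}. The simulations in \cite{dBDD} suggest that space-time white noise has the opposite effect, but for that noise even local well-posedness is unclear, cf.\ \cite{FW}.

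The existing theorems on the prevention of blow-up use other perturbations. A large non-conservative linear noise prevents blow-up with high probability \cite{BRZ,HRZ,SZZ}; there the mass decays along typical paths. A non-local superlinear noise yields global solutions almost surely \cite{BFMZ}. Replacing the dispersion by a white noise in time gives global solutions in the mass-critical case \cite{DT,Robert}.

Local nonlinear conservative noise $i|u|^{(q-1)/2}u\circ\d W$, added to a drift $i\lambda|u|^{p-1}u$, is treated in \cite{Hornung,SvW}. The work closest to ours is that of Sauerbrey and van Winden \cite{SvW}. They prove local well-posedness in $H^1$ for all energy-subcritical $p,q$, with a blow-up criterion in $L^{p+1}$. For nonlinear noise, their global result requires $p,q<1+4/d$, a range in which the deterministic equation does not collapse. Equation \eqref{SNLS} has the growth $p=q=3$.

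\subsection{Statement of the main result and discussion}\label{SS:main}
Fix a real Schwartz function $\eta$ with $\|\eta\|_{L^2}=1$ and an orthonormal basis $(e_k)_{k\in\N}$ of $L^2(\R^d;\R)$. Fix also a smooth function $\zeta\colon[0,\infty)\to[0,\pi/2]$ with $\zeta=0$ on $[0,1]$ and $\zeta=\pi/2$ on $[2,\infty)$. The noise is determined by amplitudes $s_n$ and frequencies $K_n$ satisfying
\begin{equation}\label{eq:scales}
s_1>0,\qquad s_{n+1}\ge2s_n,\qquad 1\le K_1\le K_2\le\dots
\end{equation}
We set
\begin{equation}\label{eq:chi}
\omega_n(s)=\sin\zeta(s/s_n),\qquad \chi_n(s)=\omega_n(s)\cos\zeta(s/s_{n+1}).
\end{equation}
Then $\chi_n$ is supported in $[s_n,2s_{n+1}]$ and $\chi_n^2=\omega_n^2-\omega_{n+1}^2$. Given independent Brownian motions $(\beta_{n,k})_{n,k\in\N}$, we define
\begin{equation}\label{eq:W}
W_n(t)=\sum_{k\in\N}\phi_k^{K_n}\beta_{n,k}(t),\qquad \phi^K_k=\eta_K*e_k,\qquad \eta_K=K^{d/2}\eta(K\,\cdot).
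\end{equation}
Thus $W_n$ is spatially homogeneous, has correlation length $1/K_n$, and $\E\,W_n(t,x)^2=t$. We call the $n$-th summand in \eqref{SNLS} the \emph{$n$-th layer} of the noise.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, $\lambda\in\R$, $s_1>0$ and
\begin{equation}\label{eq:sigma}
\sigma^2>\tfrac{2}{\sqrt3}|\lambda| .
\end{equation}
There are sequences $(s_n)_{n\ge2}$ and $(K_n)_{n\ge1}$ obeying \eqref{eq:scales} with the following property. For every $\cF_0$-measurable $u_0\colon\Omega\to H^2(\R^d;\C)$, equation \eqref{SNLS} has a unique mild solution with
\[
u\in C([0,\infty);H^2(\R^d;\C)),\qquad \|u(t)\|_{L^2}=\|u_0\|_{L^2}\quad\text{for all }t\ge0,
\]
almost surely. If $n\in\N$ and $\|u_0\|_{H^2}\le n$ almost surely, then
\begin{equation}\label{eq:tail}
\P\Bigl[\,\sup_{t\le n}\|u(t)\|_{L^\infty}<s_{n+1}\Bigr]\ge1-2^{-n}.
\end{equation}
\end{theorem}

We point out four features of this statement.
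\begin{enumerate}[label=(\roman*)]
\item To our knowledge, it is the first result in which a local, conservative noise almost surely prevents blow-up for a mass-supercritical focusing Schr\"odinger equation. For non-degenerate regular linear noise, the conclusion is false by \cite{dBD05}.
\item One noise serves all initial values, and the exceptional event is a null set. In \cite{BRZ,HRZ,SZZ}, the strength of the noise is adapted to the initial value and to the tolerated probability of failure.
\item In contrast to \cite{BFMZ}, the noise at $x$ depends on the solution only through $u(t,x)$. In contrast to \cite{DT,Robert}, the dispersion is unchanged.
\item The threshold $s_1$ is arbitrary. The solution coincides with the deterministic one for as long as the latter has amplitude below $s_1$.
\end{enumerate}

\subsection{Strategy to prove global well-posedness}
The layers are chosen one after another. Suppose the first $n-1$ are fixed, and let the $n$-th act provisionally on all amplitudes above $s_n$, with frequency $K$. Call the solution $u$. In It\^o form, this layer consists of a martingale and of the term $-\frac{\sigma^2}2\omega_n(|u|)^2|u|^2u$, which does not depend on $K$. Deleting the martingale leaves a nonlinearly damped equation, whose solution $v$ is global. The arrest of collapse by nonlinear damping is well known \cite{AS,ACS}, and \eqref{eq:sigma} is the strict form of the dissipativity condition used in \cite{KS}.

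We show that $u$ approaches $v$ as $K\to\infty$. The idea of a high-frequency limit in which only the It\^o correction survives comes from the work of Galeati \cite{Galeati} on transport noise. It was used to delay blow-up with high probability in \cite{FL,FGL}. In our case there is no parabolic smoothing, and the martingale restores exactly the mass that the damping removes. Hence $u-v$ is in general not small in $L^2$, and our bounds on the derivatives of $u$ diverge with $K$.

This is where the idea of \cite{SvW} enters. In Kato's method \cite{Kato}, solutions are bounded in a norm with derivatives and compared in a norm without them. It is observed in \cite{SvW} that the only nonlinear factor in both estimates is $\sup_t\|u(t)\|_{L^{p+1}}$, so that in the stochastic setting nothing else needs to be truncated. Accordingly, we stop $u$ only when its $L^4$-norm becomes large. Up to that time the estimate in $H^2$ is linear and gives the bound $O(K^2)$, while the nonlinearity has a Lipschitz constant from $L^4$ to $L^{4/3}$ that is independent of $K$.

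It remains to show that the stochastic convolutions in $u-v$ are small in $L^4$. These include the convolutions against the earlier layers, whose frequencies are fixed. The dispersive estimate is square integrable in time only in $L^q$ with $q<2d/(d-1)$, a restriction familiar from \cite{dBD99}. In such a space we obtain the bound $K^{-9/20}$, using the monotonicity of the damped nonlinearity. Interpolation with the bound $K^2$ in $H^2$ then leaves a negative power of $K$ in $L^4$.

Having fixed $K_n$ in this way, we choose $s_{n+1}$ so large that the next layer is unlikely ever to be reached.

\subsection{Outlook: explicit scales and weak noise}
Theorem \ref{thm:main} is an existence statement, and the sequences it produces grow very rapidly. It does not cover initial values that lie only in $H^1$, and it does not decide the case of linear space-time white noise simulated in \cite{dBDD}. We also leave open the following question.

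\begin{problem}
Let $d=3$. Can one take $s_n=2^n$ and $K_n=s_n^N$ for some fixed $N$ in the global existence part of Theorem \ref{thm:main}? Is a lower bound on $\sigma^2/\lambda$ necessary?
\end{problem}

\subsection{Applications}
The focusing cubic equation models the self-focusing of light in a Kerr medium, with $d=2$ for beams and $d=3$ for pulses under anomalous dispersion. Its singularities are often removed by adding nonlinear absorption \cite{Fibich}. Equation \eqref{SNLS} can be read as an idealized lossless medium whose refractive index fluctuates on finer scales at higher intensities. Our proof shows that such a medium imitates absorption: the excess mass leaves the focus as short waves.

\subsection{Organization of the manuscript}
Section \ref{S:local} contains the local theory and the control of the $H^2$-norm by the $L^4$-norm, Theorem \ref{thm:H2}. In Section \ref{S:apriori} we bound the $L^4$-norm when the last layer has high frequency, see Proposition \ref{prop:barrier}. The sequences are constructed in Section \ref{S:final}, which completes the proof of Theorem \ref{thm:main}.

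\section{Notation}
We fix $d\in\{2,3\}$ and $\lambda,\sigma$ as in \eqref{eq:sigma}. All processes live on a probability space $(\Omega,\mathfrak A,\P)$ with a filtration $(\cF_t)_{t\ge0}$ under the usual conditions, and the $\beta_{n,k}$ are Brownian motions for this filtration.

The symbols $L^p_x$, $H^s_x$, $W^{2,p}_x$ stand for spaces of complex-valued functions on $\R^d$, and $L^m_\Omega(X)=L^m(\Omega;X)$. We identify $\C$ with $\R^2$ and write $D$ for the real derivative of a map $\C\to\C$. The Schr\"odinger group is $S(t)=e^{it\Delta}$. For a function $f$, we abbreviate the sequence $(f\phi^K_k)_{k\in\N}$ by $f\phi^K$. If $\Theta$ is a countable family of progressively measurable integrands, then $\int\Theta\,\d\beta$ is the sum of their integrals against the corresponding Brownian motions. Thus $\int f\,\d W_n=\int f\phi^{K_n}\,\d\beta_{n,\cdot}$.

Three exponents are used throughout:
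\begin{equation}\label{eq:exponents}
\alpha=\frac d4,\qquad r=\frac8d,\qquad q\in(2,4)\ \text{ defined by }\ d\Bigl(\frac12-\frac1q\Bigr)=\frac{12}{25}.
\end{equation}
The pair $(r,4)$ is Strichartz admissible and $1-2/r=1-\alpha\ge1/4$. For an interval $I$ we put
\[
Y(I)=L^\infty(I;H^2_x)\cap L^r(I;W^{2,4}_x).
\]

\section{Local well-posedness}\label{S:local}
The noise vector fields in \eqref{SNLS} leave $|u|$ unchanged. Moreover $\sum_k\phi_k^K(x)^2=1$ and $\sum_n\chi_n^2=\omega_1^2$. The It\^o form of \eqref{SNLS}, which we take as its definition, is therefore
\begin{equation}\label{eq:ito}
\d u=[i\Delta u+F(u)]\,\d t+\sum_{n\in\N}G_n(u)\,\d W_n,\qquad G_n(z)=i\sigma\chi_n(|z|)|z|z,
\end{equation}
where $F=F_0+F_1$ with
\[
F_0(z)=\bigl(i\lambda-\tfrac{\sigma^2}2\bigr)|z|^2z,\qquad F_1(z)=\tfrac{\sigma^2}2\bigl(1-\omega_1(|z|)^2\bigr)|z|^2z .
\]
The functions $F_1$ and $G_n$ are smooth and compactly supported. Since we will modify the layers, we study more generally
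\begin{equation}\label{eq:general}
\d u=[i\Delta u+F(u)]\,\d t+\sum_{j\in\N}B_j(u)\,\d W_j,\qquad u(0)=u_0 .
\end{equation}

\begin{assumption}\label{ass}
The initial value $u_0\colon\Omega\to H^2_x$ is $\cF_0$-measurable. The maps $B_j\colon\C\to\C$ are smooth and satisfy $|D^lB_j(z)|\le C_j|z|^{2-l}$ for $l\in\{0,1,2\}$. On each bounded subset of $\C$, all but finitely many of them vanish.
\end{assumption}

\begin{definition}[Local mild solution]
Let $\tau$ be a stopping time and let $u$ be adapted with paths in $C([0,\tau);H^2_x)$. We call $(u,\tau)$ a \emph{local mild solution} of \eqref{eq:general} if, almost surely, for all $t<\tau$,
\[
u(t)=S(t)u_0+\int_0^tS(t-s)F(u(s))\,\d s+\sum_j\int_0^tS(t-s)B_j(u(s))\,\d W_j(s).
\]
It is \emph{maximal and unique} if every local mild solution is a restriction of it.
\end{definition}

Since $H^2_x$ is an algebra embedded in $L^\infty_x$, the existence of local solutions is standard.

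\begin{lemma}\label{lem:local}
Under Assumption \ref{ass}, equation \eqref{eq:general} has a maximal and unique local mild solution $(u,\tau)$, and $\sup_{t<\tau}\|u(t)\|_{H^2_x}=\infty$ almost surely on $\{\tau<\infty\}$.

Let $(\tilde u,\tilde\tau)$ be the solution for other data $\tilde u_0,\tilde B_j$ with $\tilde B_j=B_j$ on $\{|z|\le s\}$ for all $j$. Then, for $T<\infty$, we have $\tau>T$ and $u=\tilde u$ on $[0,T]$ almost surely on the event
\[
\Bigl\{u_0=\tilde u_0,\ \tilde\tau>T,\ \sup_{t\le T}\|\tilde u(t)\|_{L^\infty_x}<s\Bigr\}.
\]
\end{lemma}
\begin{proof}
Composition with a smooth function vanishing at zero is Lipschitz on bounded subsets of $H^2_x$. On such a set only finitely many $B_j$ contribute, and $f\mapsto f\phi^K$ is bounded from $H^2_x$ to $\ell^2(H^2_x)$ by \eqref{eq:noiseH} below. Hence \eqref{eq:general} is equivalent to a stochastic differential equation for $S(-t)u(t)$ in $H^2_x$ whose coefficients are Lipschitz on bounded sets, uniformly in time. The first assertion follows from the globally Lipschitz theory \cite[Chapter 7]{DPZ} by cutting off in the $H^2_x$-norm and gluing.

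On $\{u_0=\tilde u_0\}$, Gr\"onwall's lemma gives $u=\tilde u$ until one of the two solutions reaches size $s$ in $L^\infty_x$ or size $L$ in $H^2_x$. Let $L\to\infty$ and use path continuity and the blow-up alternative.
\end{proof}

The main result of this section is an $H^2$-version of the blow-up criterion of \cite{SvW}. What matters for us is the dependence of the bound on the frequency of the noise.

\begin{theorem}[The $L^4$-norm controls the $H^2$-norm]\label{thm:H2}
Let Assumption \ref{ass} hold with $B_j=0$ for $j>n$ and $\|u_0\|_{H^2_x}\le R$. Let $K\ge1$ be an upper bound for $K_1,\dots,K_n$. For $M,T\in(0,\infty)$ put
\[
\varrho=\inf\{t\in[0,\tau):\|u(t)\|_{L^4_x}\ge M\}\wedge T\wedge\tau .
\]
Then $\varrho<\tau$ almost surely, and for all $m\in[2,\infty)$,
\begin{equation}\label{eq:H2}
\|u\|_{L^m_\Omega(Y(0,\varrho))}+\sum_{j\le n}\|B_j(u)\phi^{K_j}\|_{L^m_\Omega(L^r(0,\varrho;\ell^2(H^2_x)))}\le CK^2 .
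\end{equation}
The constant depends on $m,M,R,T,\eta,F$ and $B_1,\dots,B_n$, but not on $K,K_1,\dots,K_n$.
\end{theorem}

We collect the linear estimates in Subsections \ref{SS:strichartz}--\ref{SS:noise} and the nonlinear ones in Subsection \ref{SS:nonlinear}. The theorem is proved in Subsection \ref{SS:proofH2}.

\subsection{Deterministic and stochastic Strichartz estimates}\label{SS:strichartz}
The operator $S(t)$ is the convolution with a kernel of constant modulus $(4\pi|t|)^{-d/2}$. The dispersive and Strichartz estimates \cite[Sections 2.2--2.3]{Cazenave}, the latter applied to derivatives of order at most two, read
\begin{gather}
\|S(t)f\|_{L^4_x}\lesssim|t|^{-\alpha}\|f\|_{L^{4/3}_x},\label{eq:disp}\\
\Bigl\|S(\cdot)f+\int_0^\cdot S(\cdot-s)(g_1+g_2)\,\d s\Bigr\|_{Y(0,T)}\lesssim\|f\|_{H^2_x}+\|g_1\|_{L^1(0,T;H^2_x)}+\|g_2\|_{L^{r'}(0,T;W^{2,4/3}_x)}.\label{eq:str}
\end{gather}
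For $m\in[2,\infty)$ we have the stochastic Strichartz estimate of Brze\'zniak and Millet \cite{BM}, in the form given in \cite{Hornung} and \cite[Section 3.1]{SvW}:
\begin{equation}\label{eq:sstr}
\Bigl\|\int_0^\cdot S(\cdot-s)\Theta\,\d\beta\Bigr\|_{L^m_\Omega(Y(0,T))}\lesssim_m\|\Theta\|_{L^m_\Omega(L^2(0,T;\ell^2(H^2_x)))} .
\end{equation}
We also use the Burkholder--Davis--Gundy inequality in Lebesgue spaces \cite{NVW}: for $m,p\in[2,\infty)$,
\begin{equation}\label{eq:bdg}
\Bigl\|\int_0^T\Theta\,\d\beta\Bigr\|_{L^m_\Omega(L^p_x)}\lesssim_{m,p}\|\Theta\|_{L^m_\Omega(L^2(0,T;L^p(\R^d;\ell^2)))} .
\end{equation}
None of these constants depends on $T$.

\subsection{Estimates on the noise}\label{SS:noise}

\begin{lemma}\label{lem:noise}
For $K\ge1$, $l\in\{1,2\}$, $p\in[2,\infty]$ and $t\ne0$, we have
\begin{gather}
\|f\phi^K\|_{\ell^2(L^2_x)}=\|f\|_{L^2_x},\qquad \|f\phi^K\|_{\ell^2(H^l_x)}\lesssim\|f\|_{H^l_x}+K^l\|f\|_{L^2_x},\label{eq:noiseH}\\
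\|S(t)(f\phi^K)\|_{L^p(\R^d;\ell^2)}\lesssim(K|t|)^{-d(1/2-1/p)}\|f\|_{L^2_x},\label{eq:noisedisp}
\end{gather}
with constants depending only on $\eta$.
\end{lemma}
\begin{proof}
Parseval's identity gives $\sum_k|\partial^\gamma\phi_k^K(x)|^2=K^{2|\gamma|}\|\partial^\gamma\eta\|_{L^2_x}^2$ for every multi-index $\gamma$. Together with the Leibniz rule and the inequality $K\|f\|_{H^1_x}\lesssim\|f\|_{H^2_x}+K^2\|f\|_{L^2_x}$, this proves \eqref{eq:noiseH}.

Let $k_t$ be the kernel of $S(t)$. Fix $x$ and put $g=k_t(x-\cdot)f$ and $\check\eta_K=\eta_K(-\,\cdot)$. Then $S(t)(f\phi_k^K)(x)=\int(\check\eta_K*g)\,e_k\,\d y$. By Parseval's identity and Young's inequality,
\[
\Bigl(\sum_k|S(t)(f\phi_k^K)(x)|^2\Bigr)^{1/2}=\|\check\eta_K*g\|_{L^2_x}\le K^{-d/2}\|\eta\|_{L^1_x}(4\pi|t|)^{-d/2}\|f\|_{L^2_x}.
\]
This is \eqref{eq:noisedisp} for $p=\infty$. The case $p=2$ follows from \eqref{eq:noiseH} and unitarity, and the remaining cases from H\"older's inequality.
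\end{proof}

\begin{corollary}\label{cor:Lq}
For $m\in[2,\infty)$, $T<\infty$, $j\in\N$ and progressively measurable $f$,
\[
\sup_{t\le T}\Bigl\|\int_0^tS(t-s)f(s)\,\d W_j(s)\Bigr\|_{L^m_\Omega(L^q_x)}\lesssim_{m,T}K_j^{-12/25}\sup_{s\le T}\|f(s)\|_{L^m_\Omega(L^2_x)} .
\]
\end{corollary}
\begin{proof}
By \eqref{eq:bdg}, \eqref{eq:noisedisp} and Minkowski's inequality, the square of the norm at time $t$ is at most a constant times $\int_0^t(K_j(t-s))^{-24/25}\|f(s)\|^2_{L^m_\Omega(L^2_x)}\,\d s$.
\end{proof}

\subsection{Estimates on the nonlinearities}\label{SS:nonlinear}

\begin{lemma}[Bounds with a growth factor in $L^4$]\label{lem:tame}
If $B_j$ is as in Assumption \ref{ass}, then
\begin{gather}
\|F(u)\|_{W^{2,4/3}_x}\lesssim\|u\|_{L^4_x}^2\|u\|_{W^{2,4}_x},\label{eq:Ftame}\\
\|B_j(u)\phi^K\|_{\ell^2(H^2_x)}\lesssim\|u\|_{L^4_x}\|u\|_{W^{2,4}_x}+K^2\|u\|_{L^4_x}^2,\label{eq:Btame}\\
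\|F(u)-F(v)\|_{L^{4/3}_x}\lesssim\bigl(\|u\|_{L^4_x}^2+\|v\|_{L^4_x}^2\bigr)\|u-v\|_{L^4_x},\label{eq:Flip}
\end{gather}
with constants independent of $K\ge1$.
\end{lemma}
\begin{proof}
We have $|D^lF(z)|\lesssim|z|^{3-l}$ for $l\le2$, which gives \eqref{eq:Flip} by H\"older's inequality. The chain rule yields
\[
|\nabla^2F(u)|\lesssim|u|^2|\nabla^2u|+|u||\nabla u|^2,\qquad|\nabla^2B_j(u)|\lesssim|u||\nabla^2u|+|\nabla u|^2 .
\]
We apply H\"older's inequality and the Gagliardo--Nirenberg inequality $\|\nabla u\|_{L^4_x}^2\lesssim\|u\|_{L^4_x}\|\nabla^2u\|_{L^4_x}$. Derivatives of lower order need only H\"older's inequality. This proves \eqref{eq:Ftame}, as well as
\[
\|B_j(u)\|_{H^2_x}\lesssim\|u\|_{L^4_x}\|u\|_{W^{2,4}_x},\qquad\|B_j(u)\|_{L^2_x}\lesssim\|u\|_{L^4_x}^2 .
\]
Now \eqref{eq:Btame} follows from \eqref{eq:noiseH}.
\end{proof}

The next lemma is the only place where \eqref{eq:sigma} is used.

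\begin{lemma}[Monotonicity]\label{lem:mono}
There is $C<\infty$ such that for all $z,z',\psi\in\C$,
\begin{gather}
\Real\bigl[\overline\psi\,DF(z)\psi\bigr]\le C|\psi|^2,\label{eq:mono1}\\
\Real\bigl[\overline{(z-z'-\psi)}\,(F_0(z)-F_0(z'))\bigr]\le C\bigl(|z'|^2|\psi|^2+|\psi|^4\bigr).\label{eq:mono2}
\end{gather}
\end{lemma}
\begin{proof}
Put $a=\sigma^2/2$ and $\kappa=2a-\sqrt{a^2+\lambda^2}$. Condition \eqref{eq:sigma} says that $\kappa>0$. From $DF_0(z)\psi=(i\lambda-a)(2|z|^2\psi+z^2\overline\psi)$ we get
\[
\Real\bigl[\overline\psi\,DF_0(z)\psi\bigr]\le-\kappa|z|^2|\psi|^2 .
\]
Since $DF_1$ is bounded, \eqref{eq:mono1} follows.

Let $y=z-z'$ and $Q=|z|^2+|z'|^2$. As $\int_0^1|z'+ty|^2\,\d t\ge Q/6$, integration along the segment gives $\Real[\overline y(F_0(z)-F_0(z'))]\le-\frac\kappa6Q|y|^2$. Also $|F_0(z)-F_0(z')|\le CQ|y|$. By Young's inequality, the left-hand side of \eqref{eq:mono2} is at most
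\[
-\tfrac\kappa{12}Q|y|^2+CQ|\psi|^2\le-\tfrac\kappa{24}|y|^4+2C|y|^2|\psi|^2+3C|z'|^2|\psi|^2,
\]
where we used $|y|^2/2\le Q\le2|y|^2+3|z'|^2$. Another application of Young's inequality proves \eqref{eq:mono2}.
\end{proof}

\subsection{Control of the second derivatives}\label{SS:proofH2}

\begin{proof}[Proof of Theorem \ref{thm:H2}]
For $L>R$, let $\varrho_L$ be the minimum of $\varrho$ and the first time at which $\|u\|_{H^2_x}\ge L$. Then $\varrho_L<\tau$ by Lemma \ref{lem:local}, and $\varrho_L\uparrow\varrho$ as $L\to\infty$. On $[0,\varrho_L]$, the functions $F(u)$ and $B_j(u)$ are bounded in $H^2_x$. Hence $u\in L^m_\Omega(Y(0,\varrho_L))$ by \eqref{eq:str} and \eqref{eq:sstr}.

Let $h\in(0,1]$ and $t_l=(lh)\wedge\varrho_L$ for $l\ge0$, and put $y_l=\|u\|_{L^m_\Omega(Y(t_l,t_{l+1}))}$. We restart the mild formula at $t_l$ and apply \eqref{eq:str}, \eqref{eq:sstr}, \eqref{eq:Ftame}, \eqref{eq:Btame} and H\"older's inequality in time. Since $\|u\|_{L^4_x}\le M$ on $[0,\varrho)$, we find
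\[
y_l\le C\|u(t_l)\|_{L^m_\Omega(H^2_x)}+C\bigl(h^{1-\alpha}M^2+h^{(1-\alpha)/2}M\bigr)y_l+CK^2M^2 .
\]
Choose $h$ so that the coefficient of $y_l$ on the right is at most $1/2$. This choice does not depend on $L$ or on the frequencies. We have $\|u(t_l)\|_{L^m_\Omega(H^2_x)}\le R+y_0+\dots+y_{l-1}$, so $\lceil T/h\rceil$ iterations give
\[
\|u\|_{L^m_\Omega(Y(0,\varrho_L))}\le CK^2 .
\]
By monotone convergence, the same bound holds with $\varrho$ in place of $\varrho_L$. In particular $\sup_{t<\varrho}\|u(t)\|_{H^2_x}<\infty$ almost surely. As $\varrho\le T$, Lemma \ref{lem:local} shows that $\varrho<\tau$. The second term in \eqref{eq:H2} is bounded by taking the $L^m_\Omega(L^r(0,\varrho))$-norm of \eqref{eq:Btame}.
\end{proof}

\section{A priori estimates}\label{S:apriori}
In this section we fix $n\in\N$, the amplitudes $s_1,\dots,s_n$ and the frequencies $K_1,\dots,K_{n-1}$. These data determine $G_1,\dots,G_{n-1}$ as well as
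\[
G_n^*(z)=i\sigma\omega_n(|z|)|z|z .
\]
The frequency $K=K_n\ge K_{n-1}$ is a free parameter, where $K_0=1$. We compare the solutions of
\begin{align}
\d u&=[i\Delta u+F(u)]\,\d t+\sum_{j<n}G_j(u)\,\d W_j+G_n^*(u)\,\d W_n,\label{eq:u}\\
\d v&=[i\Delta v+F(v)]\,\d t+\sum_{j<n}G_j(v)\,\d W_j,\label{eq:v}
\end{align}
with $u(0)=v(0)=u_0$. Theorem \ref{thm:H2} applies to both equations, and \eqref{eq:v} does not involve $K$. We write $\tau$ for the maximal existence time of $u$.

\begin{proposition}[A layer of high frequency bounds the $L^4$-norm]\label{prop:barrier}
For all $R,T,\varepsilon\in(0,\infty)$ there are $M,K_*<\infty$ such that
\[
\P\Bigl[\tau>T,\ \sup_{t\le T}\|u(t)\|_{L^4_x}<M\Bigr]\ge1-\varepsilon
\]
whenever $K\ge K_*$ and $\|u_0\|_{H^2_x}\le R$ almost surely.
\end{proposition}

Two results prepare the proof. Proposition \ref{prop:damped} bounds $v$, and Lemma \ref{lem:interp} converts smallness of a stochastic convolution in $L^q_x$ into smallness in $L^4_x$.

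\begin{proposition}[The damped equation is globally well-posed]\label{prop:damped}
For all $R,T,\varepsilon\in(0,\infty)$ there is $L\in(R,\infty)$ with the following property. If $\|u_0\|_{H^2_x}\le R$ almost surely, then with probability at least $1-\varepsilon$ the solution $v$ exists on $[0,T]$ and $\sup_{t\le T}\|v(t)\|_{H^2_x}<L$.
\end{proposition}
\begin{proof}
Let $\tau_v$ be the maximal existence time. We apply It\^o's formula to $\|S(-t)v(t)\|^2_{H^1_x}=\|v(t)\|_{H^1_x}^2$. The drift is
\[
2\Real\int_{\R^d}\Bigl(\overline vF(v)+\sum_{l=1}^d\overline{\partial_lv}\,DF(v)\partial_lv\Bigr)\d x+\sum_{j<n}\|G_j(v)\phi^{K_j}\|^2_{\ell^2(H^1_x)} .
\]
This is at most $C\|v\|_{H^1_x}^2$. Indeed, $\Real[\overline zF(z)]\le0$, the gradient term is bounded by \eqref{eq:mono1}, and the last sum is bounded by \eqref{eq:noiseH} because each $G_j$ is globally Lipschitz and vanishes at zero.

Therefore $e^{-Ct}\|v(t)\|_{H^1_x}^2$, stopped when $v$ leaves a ball of $H^2_x$, is a non-negative supermartingale. The maximal inequality and the embedding $H^1_x\hookrightarrow L^4_x$ give
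\[
\P\Bigl[\,\sup_{t\in[0,T]\cap[0,\tau_v)}\|v(t)\|_{L^4_x}\ge M\Bigr]\lesssim e^{CT}R^2M^{-2}.
\]
Fix $M$ so that this probability is at most $\varepsilon/2$. Outside this event, the stopping time in Theorem \ref{thm:H2} equals $T\wedge\tau_v$ and is smaller than $\tau_v$, so it equals $T$. The claim follows from \eqref{eq:H2} and Chebyshev's inequality.
\end{proof}

\begin{lemma}[From $L^q$ to $L^4$]\label{lem:interp}
There is $\varepsilon_1>0$ such that the following holds. Let $K\ge1$ and $X(t)=\int_0^tS(t-s)\Theta\,\d\beta$. Suppose that for all $m\in[2,\infty)$,
\[
\sup_{t\le T}\|X(t)\|_{L^m_\Omega(L^q_x)}\le C_mK^{-9/20},\qquad\|\Theta\|_{L^m_\Omega(L^r(0,T;\ell^2(H^2_x)))}\le C_mK^2 .
\]
Then $\E\sup_{t\le T}\|X(t)\|_{L^4_x}\le CK^{-\varepsilon_1}$, where $C$ depends only on $T$ and the constants $C_m$.
\end{lemma}
\begin{proof}
By \eqref{eq:sstr} we have $\|X(t)\|_{L^m_\Omega(H^2_x)}\lesssim K^2$. The Gagliardo--Nirenberg inequality
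\[
\|f\|_{L^4_x}\lesssim\|f\|_{L^q_x}^{1-\vartheta}\|f\|_{H^2_x}^\vartheta
\]
holds if $\alpha=\frac{12}{25}(1-\vartheta)+2\vartheta$. This means $\vartheta=1/76$ for $d=2$ and $\vartheta=27/152$ for $d=3$. In both cases $\vartheta<9/49$, so that $\varepsilon_0=\frac9{20}(1-\vartheta)-2\vartheta$ is positive. H\"older's inequality in $\Omega$ yields
\begin{equation}\label{eq:fixedtime}
\sup_{t\le T}\|X(t)\|_{L^m_\Omega(L^4_x)}\lesssim K^{-\varepsilon_0}.
\end{equation}
For $t'<t$ we write
\[
X(t)-X(t')=(S(t-t')-1)X(t')+\int_{t'}^tS(t-s)\Theta\,\d\beta .
\]
For the first term we use $\|(S(h)-1)f\|_{H^1_x}\lesssim h^{1/2}\|f\|_{H^2_x}$. For the second we use \eqref{eq:sstr} and H\"older's inequality in time, noting that $1/2-1/r\ge1/8$. Since $H^1_x\hookrightarrow L^4_x$, we obtain $\|X(t)-X(t')\|_{L^m_\Omega(L^4_x)}\lesssim K^2|t-t'|^{1/8}$.

Choose $\nu\in(0,1)$ with $2\nu-(1-\nu)\varepsilon_0\le-\varepsilon_0/2$. A weighted geometric mean of the last bound and \eqref{eq:fixedtime} gives
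\[
\|X(t)-X(t')\|_{L^m_\Omega(L^4_x)}\lesssim K^{-\varepsilon_0/2}|t-t'|^{\nu/8}.
\]
As $X(0)=0$, Kolmogorov's continuity theorem with $m>8/\nu$ proves the claim with $\varepsilon_1=\varepsilon_0/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
\emph{Step 1 (Setup).}
Take $L$ from Proposition \ref{prop:damped}, applied with $\varepsilon/2$. Let $C_S$ be the norm of the embedding $H^2_x\hookrightarrow L^4_x$, put $M=C_SL+2$, and define
\[
\varrho=\inf\{t:\|u(t)\|_{L^4_x}\ge M\}\wedge\inf\{t:\|v(t)\|_{H^2_x}\ge L\}\wedge T .
\]
By Theorem \ref{thm:H2} and Lemma \ref{lem:local}, both solutions exist on $[0,\varrho]$, and both satisfy \eqref{eq:H2} there. Below, constants may depend on $m,R,T,L$ and on the data fixed at the start of this section. They depend neither on $K$ nor on $u_0$. For $t\in[0,T]$ let
\[
\Phi(t)=\mathbf 1_{[0,\varrho]}(t)\,G_n^*(u(t)),\qquad\Psi(t)=\int_0^tS(t-s)\Phi(s)\,\d W_n(s).
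\]

\emph{Step 2 (The last layer).}
We have $\|\Phi(t)\|_{L^2_x}\le|\sigma|M^2$. Corollary \ref{cor:Lq} therefore gives, for all $m\in[2,\infty)$,
\begin{equation}\label{eq:Psiq}
\sup_{t\le T}\|\Psi(t)\|_{L^m_\Omega(L^q_x)}\lesssim K^{-12/25}.
\end{equation}
We claim that also
\begin{equation}\label{eq:Psi4}
\E\int_0^T\|\Psi(t)\|_{L^4_x}^4\,\d t\lesssim K^{-1}.
\end{equation}
By \eqref{eq:bdg},
\[
\E\|\Psi(t)\|_{L^4_x}^4\lesssim\E\Bigl(\int_0^t\|S(t-s)(\Phi(s)\phi^K)\|^2_{L^4(\R^d;\ell^2)}\,\d s\Bigr)^2 .
\]
We split the inner integral at $t-s=h$, where $h=K^{-2}$. By \eqref{eq:noisedisp}, the part with $t-s\ge h$ is at most a constant times
\[
\int_{\{h\le s\le T\}}(Ks)^{-d/2}\,\d s\lesssim K^{-1/2}.
\]
Its contribution to \eqref{eq:Psi4} is thus $O(K^{-1})$.

For the other part, put $f(s)=\|\Phi(s)\phi^K\|_{\ell^2(H^2_x)}$, and $f(s)=0$ for $s<0$. Minkowski's inequality, the embedding $H^\alpha_x\hookrightarrow L^4_x$ and interpolation give
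\[
\|S(t-s)(\Phi(s)\phi^K)\|^2_{L^4(\R^d;\ell^2)}\lesssim\|\Phi(s)\phi^K\|^2_{\ell^2(H^\alpha_x)}\lesssim\|\Phi(s)\|_{L^2_x}^{2-\alpha}f(s)^\alpha\lesssim f(s)^\alpha .
\]
We now use the Cauchy--Schwarz inequality, Fubini's theorem and \eqref{eq:H2}, recalling that $2\alpha\le2\le r$:
\[
\E\int_0^T\Bigl(\int_{t-h}^tf(s)^\alpha\,\d s\Bigr)^2\d t\le h^2\,\E\int_0^Tf(s)^{2\alpha}\,\d s\lesssim K^{-4}K^{4\alpha}\le K^{-1}.
\]
This proves \eqref{eq:Psi4}. We introduce the stopping time
\[
\varrho'=\varrho\wedge\inf\Bigl\{t\le T:\int_0^t\bigl(\|\Psi\|_{L^q_x}^2+\|\Psi\|_{L^4_x}^4\bigr)\d s\ge K^{-9/10}\Bigr\}.
\]
By \eqref{eq:Psiq}, \eqref{eq:Psi4} and Markov's inequality,
\begin{equation}\label{eq:rhoprime}
\P[\varrho'<\varrho]\lesssim K^{9/10-24/25}=K^{-3/50}.
\end{equation}

\emph{Step 3 (The remainder in $L^2_x$).}
On $[0,\varrho]$, the process $w=u-v-\Psi$ is a mild solution of
\[
\d w=[i\Delta w+F(u)-F(v)]\,\d t+\sum_{j<n}\bigl(G_j(u)-G_j(v)\bigr)\d W_j,\qquad w(0)=0 .
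\]
We show that for all $m\in[2,\infty)$,
\begin{equation}\label{eq:w}
\Bigl\|\sup_{t\le\varrho'}\|w(t)\|_{L^2_x}\Bigr\|_{L^m_\Omega}\lesssim K^{-9/20}.
\end{equation}
Define $q_1$ by $1/q+1/q_1=1/2$, that is, $q_1=25d/12>4$. Let $B$ be one of $F_1,G_1,\dots,G_{n-1}$. Then $B$ is smooth and compactly supported with $DB(0)=0$, so that
\[
|B(u)-B(v)|\lesssim\min\{1,|u|+|v|\}\,(|w|+|\Psi|).
\]
On $[0,\varrho]$ the minimum is bounded in $L^4_x\cap L^\infty_x$, hence in $L^{q_1}_x$. Consequently,
\begin{equation}\label{eq:Bdiff}
\|B(u)-B(v)\|_{L^2_x}\lesssim\|w\|_{L^2_x}+\|\Psi\|_{L^q_x}\qquad\text{on }[0,\varrho].
\end{equation}
For $F_0$ we apply \eqref{eq:mono2} with $(z,z',\psi)=(u,v,\Psi)$. Since $\|v\|_{L^{q_1}_x}\lesssim L$, this gives
\[
\Real\int_{\R^d}\overline w\,(F_0(u)-F_0(v))\,\d x\le C\bigl(\|\Psi\|_{L^q_x}^2+\|\Psi\|_{L^4_x}^4\bigr)\qquad\text{on }[0,\varrho].
\]
It\^o's formula for $\|S(-t)w(t)\|_{L^2_x}^2$ and the definition of $\varrho'$ now yield, for $t\le\varrho'$,
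\[
\|w(t)\|_{L^2_x}^2\le C\int_0^t\|w\|_{L^2_x}^2\,\d s+CK^{-9/10}+N(t).
\]
Here $N$ is a continuous local martingale starting at zero. By \eqref{eq:noiseH} and \eqref{eq:Bdiff},
\[
\d\langle N\rangle\le C\|w\|_{L^2_x}^2\bigl(\|w\|_{L^2_x}^2+\|\Psi\|_{L^q_x}^2\bigr)\d t .
\]
Let $A(t)=\sup_{s\le t\wedge\varrho'}\|w(s)\|_{L^2_x}^2$. All its moments are finite by \eqref{eq:H2} and \eqref{eq:sstr}. We have
\[
\langle N\rangle(t\wedge\varrho')\le CA(t)\Bigl(\int_0^tA(s)\,\d s+K^{-9/10}\Bigr).
\]
The inequalities of Burkholder--Davis--Gundy, Young and Minkowski therefore give
\[
\|A(t)\|_{L^m_\Omega}\le\tfrac12\|A(t)\|_{L^m_\Omega}+C\int_0^t\|A(s)\|_{L^m_\Omega}\,\d s+CK^{-9/10},
\]
and \eqref{eq:w} follows from Gr\"onwall's lemma.

\emph{Step 4 (The earlier layers).}
For $t\in[0,T]$ put
\[
X(t)=\Psi(t)+\sum_{j<n}\int_0^tS(t-s)\mathbf 1_{[0,\varrho']}(s)\bigl(G_j(u)-G_j(v)\bigr)\d W_j(s).
\]
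By \eqref{eq:Bdiff}, \eqref{eq:w} and \eqref{eq:Psiq}, we have for $j<n$
\[
\sup_{s\le T}\bigl\|\mathbf 1_{[0,\varrho']}(s)\bigl(G_j(u(s))-G_j(v(s))\bigr)\bigr\|_{L^m_\Omega(L^2_x)}\lesssim K^{-9/20}.
\]
Corollary \ref{cor:Lq} and \eqref{eq:Psiq} then show that $X$ satisfies the first hypothesis of Lemma \ref{lem:interp}. The second hypothesis follows from \eqref{eq:H2}, applied to $u$ and to $v$. Hence
\begin{equation}\label{eq:X}
\E\sup_{t\le T}\|X(t)\|_{L^4_x}\lesssim K^{-\varepsilon_1}.
\end{equation}

\emph{Step 5 (Conclusion).}
For $t\le\varrho'$ we have
\[
u(t)-v(t)=X(t)+\int_0^tS(t-s)\bigl(F(u)-F(v)\bigr)\d s .
\]
Both solutions are bounded by $M$ in $L^4_x$ on this interval. So \eqref{eq:disp} and \eqref{eq:Flip} imply
\[
\|u(t)-v(t)\|_{L^4_x}\le\|X(t)\|_{L^4_x}+CM^2\int_0^t(t-s)^{-\alpha}\|u(s)-v(s)\|_{L^4_x}\,\d s .
\]
As $\alpha<1$, the singular Gr\"onwall lemma \cite[Lemma 7.1.1]{Henry} provides a deterministic constant $C_*$, independent of $K$, with
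\[
\sup_{t\le\varrho'}\|u(t)-v(t)\|_{L^4_x}\le C_*\sup_{t\le T}\|X(t)\|_{L^4_x}.
\]
Consider the event on which $v$ exists on $[0,T]$ and
\[
\sup_{t\le T}\|v(t)\|_{H^2_x}<L,\qquad\varrho'=\varrho,\qquad C_*\sup_{t\le T}\|X(t)\|_{L^4_x}\le1 .
\]
By the choice of $L$, \eqref{eq:rhoprime} and \eqref{eq:X}, its probability is at least $1-\varepsilon/2-C(K^{-3/50}+K^{-\varepsilon_1})$. This exceeds $1-\varepsilon$ for large $K$. On this event, $\|u\|_{L^4_x}\le C_SL+1<M$ and $\|v\|_{H^2_x}<L$ on the closed interval $[0,\varrho]$. By path continuity, $\varrho$ is then neither of the two hitting times in its definition. Thus $\varrho=T<\tau$, and the proposition follows.
\end{proof}

\section{Choice of the scales and conservation of mass}\label{S:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1 (Construction of the sequences).}
Suppose that $s_1,\dots,s_n$ and $K_1,\dots,K_{n-1}$ have been chosen. For $n=1$, this is just the given number $s_1$. Apply Proposition \ref{prop:barrier} with $R=T=n$ and $\varepsilon=2^{-n-1}$ to obtain $M$ and $K_*$, and fix $K_n=\max\{K_*,K_{n-1}\}$. Equation \eqref{eq:u} is now completely specified, and it does not involve $s_{n+1}$. Denote its solution by $(u^{(n)},\tau^{(n)})$.

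Let $\varrho$ be the stopping time of Theorem \ref{thm:H2} for this solution, with this $M$ and with $T=n$. By \eqref{eq:H2}, the embedding $H^2_x\hookrightarrow L^\infty_x$ and Chebyshev's inequality, we can fix $s_{n+1}\ge2s_n$ such that
\[
\P\Bigl[\,\sup_{t\le\varrho}\|u^{(n)}(t)\|_{L^\infty_x}\ge s_{n+1}\Bigr]\le2^{-n-1}
\]
whenever $\|u_0\|_{H^2_x}\le n$. On the event in Proposition \ref{prop:barrier} we have $\varrho=n$. Hence, for all such $u_0$,
\begin{equation}\label{eq:stage}
\P\Bigl[\tau^{(n)}>n,\ \sup_{t\le n}\|u^{(n)}(t)\|_{L^\infty_x}<s_{n+1}\Bigr]\ge1-2^{-n}.
\end{equation}
This completes the inductive step. The resulting sequences do not depend on $u_0$.

\emph{Step 2 (Global existence).}
Let $(u,\tau)$ be the maximal and unique solution of \eqref{eq:ito} for these sequences. Suppose first that $\|u_0\|_{H^2_x}\le R$, and let $n\ge R$. On $\{|z|\le s_{n+1}\}$ we have $G_n=G_n^*$ and $G_j=0$ for $j>n$, by \eqref{eq:chi}. Lemma \ref{lem:local} shows that $\tau>n$ and $u=u^{(n)}$ on $[0,n]$, almost surely on the event in \eqref{eq:stage}. For any $T<\infty$, we conclude that
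\[
\P[\tau\le T]\le2^{-n}\qquad\text{for all }n\ge\max\{R,T\}.
\]
Thus $\tau=\infty$ almost surely, and \eqref{eq:tail} follows from \eqref{eq:stage}.

For a general $u_0$, Lemma \ref{lem:local} shows that on $\{\|u_0\|_{H^2_x}\le R\}$ the solution agrees with the global one started from $\mathbf 1_{\{\|u_0\|_{H^2_x}\le R\}}u_0$. These events exhaust $\Omega$ as $R\to\infty$.

\emph{Step 3 (Conservation of mass).}
We apply It\^o's formula to $\|S(-t)u(t)\|^2_{L^2_x}$. The martingale part vanishes because $\overline zG_n(z)$ is purely imaginary and the $\phi^{K_n}_k$ are real. By \eqref{eq:noiseH} and $\sum_n\chi_n^2=\omega_1^2$, the drift equals
\[
2\Real\int_{\R^d}\overline uF(u)\,\d x+\sum_{n\in\N}\|G_n(u)\|_{L^2_x}^2=\sigma^2\int_{\R^d}\Bigl(\sum_{n\in\N}\chi_n(|u|)^2-\omega_1(|u|)^2\Bigr)|u|^4\,\d x=0 .\qedhere
\]
\end{proof}

\end{document}
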